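\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\rg}{\mathfrak r}
\newcommand{\g}{\mathfrak g}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title[Extension of bundles across weakly pseudoconvex boundaries]
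{An extension theorem for bundles with respect to weakly pseudoconvex
boundaries and 2-convex extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold with smooth, weakly pseudoconvex boundary
in a complex manifold $\cX$, let $K$ be a compact subset of its interior $X_0$,
and let $G$ be a complex Lie group. Let $\cP$ be a holomorphic principal
$G$-bundle on $X\setminus K$, smooth up to the boundary. We prove that $\cP$
extends across $\partial X$ as soon as there is a strictly plurisubharmonic
function near $\partial X$. If $\cX\setminus X_0$ has a 2-convex exhaustion
function which is strictly plurisubharmonic near $\partial X$, then every
topological extension of $\cP$ to $\cX\setminus K$ underlies a holomorphic
extension.

This generalises Teleman's theorem on strictly pseudoconvex extensions, and
solves Donaldson's extension problem on every smoothly bounded pseudoconvex
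domain in $\C^n$. For $X=\emptyset$ it shows that every topological principal
$G$-bundle on a 2-complete manifold has a holomorphic structure.
\end{abstract}

\subjclass[2020]{32L05, 32F10, 32T27, 32Q56}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and scope}

Let $\cX$ be a complex manifold of dimension $n\geq2$, and let $X\subset\cX$ be a
compact submanifold of the same dimension, with smooth boundary and interior
$X_0$. Let $G$ be a complex Lie group and $\rg$ one of the regularity classes
$\cC^k$ ($k\in\N\cup\{\infty\}$) or $\Lambda^r_{\rm loc}$ (H\"older--Zygmund,
$r>0$). As in \cite{Te2}, a \emph{holomorphic principal $G$-bundle of class
$\rg$} on a relatively open subset of $X$ is a torsor over the sheaf of
$G$-valued maps which are of class $\rg$ up to the boundary and holomorphic in
$X_0$. The transition functions of such a bundle need not extend
holomorphically across $\partial X$. The extension problem asks whether the
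bundle itself does.

Donaldson raised this problem for vector bundles of class $\cC^\infty$ on strictly
pseudoconvex domains in $\C^n$, and treated the case $n=2$
\cite[p.~102 and Appendix A]{Do}. Teleman solved it for all $n$ and $G$ in
\cite{Te1}. In \cite[Theorem 1.1]{Te2} he obtained the following global form, which
is the closest predecessor of our result. Let $X_0\Subset Z_0$ be a strictly
pseudoconvex extension in the sense of \cite{HL2}, let $Z=\bar Z_0$, and let
$K\subset X_0$ be compact. Then a bundle of class $\rg$ on $X\setminus K$ extends
to $Z\setminus K$ if it does so topologically.

The hypothesis means that $\partial X$ and $\partial Z$ are level sets of one
strictly plurisubharmonic function defined near $Z\setminus X_0$. We weaken it in
three ways.
\begin{itemize}
\item The Levi forms of the boundaries may degenerate arbitrarily (for
$\partial X$, when $\rg=\cC^\infty$). We assume neither finite type nor the
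existence of a Stein neighbourhood basis. Worm domains are allowed.
\item Away from the boundaries, the function may have one non-positive Levi
eigenvalue. In particular $Z\setminus X$ may contain compact curves.
\item The function need not be constant on the boundaries, and $Z$ may be replaced
by a non-compact manifold. In a Stein manifold no Runge condition on $X$ is needed.
\end{itemize}

For weakly pseudoconvex boundaries, Teleman deduced from Catlin's theorem
\cite{Ca1} that formally integrable bundles are \emph{locally} trivial
\cite[Proposition 2.3]{Te1}. For the related problem of extending the complex
structure of the base under additional conditions on the boundary, see \cite{Ch},
\cite{Ca2}. The Oka principles up to the boundary of \cite{DF} and \cite{Fo}
concern strictly pseudoconvex domains.

\subsection{Main results}

We call a boundary \emph{pseudoconvex} if its Levi form is positive semidefinite.
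A smooth real function is \emph{2-convex} if its Levi form has at least $n-1$
positive eigenvalues at each point. A manifold is \emph{2-complete} if it has a
2-convex exhaustion function \cite{AG}.

Let $X\subset\cX$ be compact, possibly empty, with smooth pseudoconvex boundary,
and let $K\subset X_0$ be compact. We assume that
\begin{equation}\tag{R}\label{R}
\rg=\cC^\infty,\quad\text{or}\quad
\partial X\text{ is strictly pseudoconvex and $\rg$ is arbitrary.}
\end{equation}

\begin{thry}\label{main}
Let $\cP$ be a holomorphic principal $G$-bundle of class $\rg$ on $X\setminus K$,
with underlying topological bundle $P$.
\begin{enumerate}
\item Suppose that there is a smooth strictly plurisubharmonic function near
$\partial X$. Then $\cP$ is the restriction of a holomorphic principal $G$-bundle
on $\cZ\setminus K$, where $\cZ$ is an open neighbourhood of $X$.

\item Suppose that there is a 2-convex function $\psi$ near $\cX\setminus X_0$
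which exhausts $\cX\setminus X_0$ and is strictly plurisubharmonic near
$\partial X$. Then every topological extension $P'$ of $P$ to $\cX\setminus K$ has
a holomorphic structure whose restriction to $X\setminus K$ is $\cP$.

\item Let $Z\subset\cX$ be compact with smooth pseudoconvex boundary, and let $X$
lie in its interior. Suppose that there is a 2-convex function $\psi$ near
$Z\setminus X_0$ which is strictly plurisubharmonic near
$\partial X\cup\partial Z$. Let $P'$ be a topological extension of $P$ to
$Z\setminus K$. Then $\cP$ is the restriction of a holomorphic principal
$G$-bundle on $\cZ\setminus K$ whose underlying topological bundle over
$Z\setminus K$ is $P'$. Here $\cZ$ is an open neighbourhood of $Z$.
\end{enumerate}
In {\rm(1)} and {\rm(3)} the neighbourhood $\cZ$ is independent of $K$, $G$ and
the bundles.
\end{thry}

Part (3) contains \cite[Theorem 1.1]{Te2}. (For a non-critical extension,
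$Z\setminus X_0$ is a product, so $P'$ exists.) Taking $\cX=\C^n$ in (1) and
$X=\emptyset$ in (2) gives the next two statements.

\begin{co}
Let $D\Subset\C^n$ be a pseudoconvex domain with smooth boundary. Every
holomorphic vector bundle, or principal bundle, of class $\cC^\infty$ on $\bar D$
extends holomorphically to a neighbourhood of $\bar D$.
\end{co}

\begin{co}\label{2complete}
Every topological principal $G$-bundle on a 2-complete complex manifold has a
holomorphic structure.
\end{co}

For Stein manifolds Corollary \ref{2complete} is due to Grauert \cite{Gr}. For
line bundles it follows from the vanishing of $H^2(\cX,\mathcal O)$ proved in
\cite{AG}. We also obtain an Oka principle up to the boundary.

\begin{co}\label{okaco}
Let $\cX$ be Stein, let $X\subset\cX$ be compact with smooth pseudoconvex
boundary, and assume \eqref{R}. Every continuous section of a holomorphic
principal $G$-bundle of class $\rg$ on $X$ is homotopic to a holomorphic section
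of class $\rg$.
\end{co}

The Oka principle in the class $\cC^\infty$ goes back to Sebbar \cite{Se}, and we
claim no priority for the case $G=\mathrm{GL}(p,\C)$, $\rg=\cC^\infty$ of this
corollary. For $\rg=\Lambda^r_{\rm loc}$, the current version of \cite{Fo} proves
the statement for all Oka fibres, but with an arbitrarily small loss in $r$.
Corollary \ref{okaco} removes the loss for principal bundles on smoothly bounded
domains.

\begin{re}
None of the three convexity hypotheses in Theorem \ref{main} (2) can be dropped.
\begin{enumerate}[(a)]
\item Let $T$ be a two-dimensional complex torus. On $\C\times T$ the exhaustion
$|z|^2$ has $n-2$ positive eigenvalues. A topological line bundle whose Chern
class on $T$ is not of type $(1,1)$ has no holomorphic structure. So the number
$n-1$ is optimal.
\item Let $E$ be an elliptic curve with flat coordinate $y$, and let
$X=\{|z|\leq1\}\times E\subset\C\times E$. The function $|z|^2$ is a 2-convex
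exhaustion. Let $f$ be holomorphic in the unit disc, smooth on its closure, and not
extendable. The $\C$-bundle defined by the form $f(z)\,d\bar y$ extends to no
neighbourhood of $X$, because its class in $H^1(\{z\}\times E,\mathcal O)$ is
$f(z)$. So strict plurisubharmonicity near $\partial X$ is needed.
\item On $X=\{1\leq|x|\leq2\}\subset\C^2$ the cocycle $1/(x_1x_2)$ defines a
topologically trivial $\C$-bundle. It is non-trivial by Hartogs' theorem, hence
does not extend to $\C^2$. So pseudoconvexity of $\partial X$ is needed.
\end{enumerate}
We make no assertion about finite regularity classes when $\partial X$ is only
weakly pseudoconvex.
\end{re}

The proof has two parts. First, if $\rho$ defines $X$, then $\log\rho+\lambda\psi$
is 2-convex just outside $X$ for large $\lambda$. This is enough to solve $\db$ on
$(0,2)$-forms, with solutions which vanish to infinite order at $\partial X$. The
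obstruction to integrability is a $(0,2)$-form, so a Newton iteration extends
$\cP$ to a thin collar (Proposition \ref{collar}).

Second, we enlarge the collar by bumps (Proposition \ref{bump}). A bundle need not
extend over a 2-convex bump, so we perturb it outside $X$. Near the bump we find a
frame in which its Dolbeault operator is $\db+a\,d\bar z$, where $z$ is one
coordinate and $a$ is holomorphic in the others. Every operator of this form is
integrable, so we may replace $a$ by a function defined on the whole bump. This
creates an error of size $\epsilon$ away from the bump, while the new function has
size at most $\epsilon^{-3\sigma}$, with $\sigma$ small. A second Newton iteration
removes the error. It uses a metric stretched in the direction of $z$, in which
the large term $a\,d\bar z$ is bounded.

Several tools are borrowed. Extending a structure smoothly and then correcting
its integrability is the approach of \cite[Appendix A]{Do} and \cite{Ca2}. Complete
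metrics adapted to $q$-convex functions come from \cite{AV}, and the use of high
powers of the boundary distance to control supports appears in \cite{Br}. The
iteration in Lemma \ref{NN} is modelled on \cite{We}. The bump method is that of
\cite{AG}, \cite{HL2} and \cite{Te2}. Complexifying a real parameter is a standard
device of Oka theory \cite{Fo-book}.

\section{Preliminaries}

We fix a Hermitian metric $\omega_0$ on $\cX$, with volume form $dV$, and a smooth
defining function $\rho$ for $X$ near $\partial X$. Put $M=\cX\setminus X$, and
$\ell=\log\rho$ on the outer side of $\partial X$. When $X=\emptyset$, all
conditions near $\partial X$ are void.

\subsection{Continuous bundle almost complex structures}\label{structures}

Let $\mathcal B^G$ be the sheaf of continuous $G$-valued maps $g$ for which $\db g$,
taken in the sense of distributions in holomorphic charts of $G$, is continuous.
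Locally such a map is a uniform limit of smooth maps $g_j$ with $\db g_j\to\db g$
uniformly. So the usual rules of calculus apply, and $\mathcal B^G$ is a sheaf of
groups. For a continuous $\g$-valued $(0,1)$-form $\alpha$ put
\[
\alpha^g=\Ad_{g^{-1}}\alpha+g^{-1}\db g .
\]

A bundle almost complex structure on a smooth principal $G$-bundle $\Pi$, or briefly
a \emph{structure} $A$, assigns to each smooth local section $s$ a continuous
$\g$-valued $(0,1)$-form $A_s$, so that $A_{sg}=(A_s)^g$. The same rule defines
$A_{sg}$ for $g\in\mathcal B^G$. Structures form an affine space over the continuous
$\ad\Pi$-valued $(0,1)$-forms. The local expressions $\db+[A_s,\cdot\,]$ and
$\db A_s+\frac12[A_s,A_s]$ define an operator $D_A$ on $\ad\Pi$-valued forms and a
$(0,2)$-form $F_A$. For smooth $A$ and $b$,
\begin{equation}\label{identities}
D_A^2=[F_A,\cdot\,],\qquad D_AF_A=0,\qquad F_{A-b}=F_A-D_Ab+\tfrac12[b,b].
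\end{equation}
We call $A$ \emph{integrable} if $F_A=0$ in the sense of distributions. This
condition is invariant under $\mathcal B^G$ and passes to locally uniform limits.

\begin{lm}\label{NN}
Let $\alpha$ be a continuous $\g$-valued $(0,1)$-form near $0\in\C^n$ with
$\db\alpha+\frac12[\alpha,\alpha]=0$. Then $\alpha^g=0$ near $0$ for some
$g\in\mathcal B^G$.
\end{lm}

\begin{proof}
After a dilation, $\alpha$ is defined on the closed unit ball and is as small as we
wish. On this ball there are linear operators $H$, bounded in the sup norm, such
that $f=\db Hf+H\db f$ for continuous $(0,1)$-forms $f$ with continuous $\db f$
\cite[Sections 1.12, 2.1, 2.2]{HL1}. Put $u=-H\alpha$. Then
\begin{equation}\label{newton}
\db u=-\alpha-\tfrac12H[\alpha,\alpha],\qquad
\alpha^{\exp u}=e^{-\ad u}\alpha+\frac{1-e^{-\ad u}}{\ad u}\,\db u .
\end{equation}
The linear terms cancel, so $\|\alpha^{\exp u}\|_\infty\leq C\|\alpha\|_\infty^2$.
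Iterating, we get $u_0,u_1,\dots$ with summable norms. The maps
$g_k=\exp u_0\cdots\exp u_k$ converge uniformly and $\alpha^{g_k}\to0$ uniformly.
Hence $\db g_k$ converges uniformly too, and $g=\lim g_k$ is as required.
\end{proof}

Thus, for an integrable structure $A$, the sections $sg$ with $A_{sg}=0$ form a
holomorphic structure on the topological bundle $\Pi$. If $\cQ$ is a holomorphic
bundle with structure $A$, and $b$ is a continuous form such that $A+b$ is
integrable, we write $\cQ+b$ for the resulting holomorphic structure on the same
topological bundle. The transformation rule gives
\begin{equation}\label{add}
(\cQ+b)+b'=\cQ+(b+b').
\end{equation}

We call a continuous form $b$, defined on both sides of $\partial X$, \emph{flat} if
it vanishes at the points of $X$ and if, for every $j\in\N$, the function
$|b|^2_{\omega_0}\rho^{-j}$ is integrable on the outer side of $\partial X$. The next
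lemma shows that flat corrections preserve smoothness up to the boundary.

\begin{lm}\label{boundary}
Let $W$ be an open neighbourhood of $X$ and $A^0$ a smooth structure on a smooth
bundle over $W\setminus K$. Suppose that the smooth sections $s$ over relatively
open subsets of $X\setminus K$ with $A^0_s=0$ form a bundle $\cP$ of class
$\cC^\infty$. Let $b$ be flat, and let $A=A^0+b$ be integrable on $W\setminus X$.
Then $A$ is integrable on $W\setminus K$, and its holomorphic sections restrict to
sections of $\cP$.
\end{lm}

\begin{proof}
Near $x_0\in\partial X$ extend a section of $\cP$ to a smooth section $s$. The form
$\alpha=A_s$ is flat. Multiply a test form by a cut-off function which is $0$ for
$\rho\leq\delta$ and $1$ for $\rho\geq2\delta$. The term containing the derivative
of the cut-off is $O(\sup_{\rho\leq2\delta}|\alpha|)$, which tends to $0$ with
$\delta$. So $A$ is integrable.

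Let $\alpha^g=0$. In a holomorphic chart of $G$ we have $|\db g|\leq C|\alpha|$. Let
$\chi$ be a cut-off function equal to $1$ near $x_0$. Then $\chi g$ is the
convolution of $g\,\db\chi+\chi\,\db g$ with the Bochner--Martinelli kernel. The
first summand contributes a function which is smooth near $x_0$. At points of
$X_0$, the derivatives of order $m$ of the second contribution are bounded by
\[
C_m\int_{\{\rho>0\}\cap\supp\chi}|\alpha|\,\rho^{1-2n-m}\,dV<\infty .
\]
Hence $g|_X$ is smooth up to the boundary near $x_0$. It is holomorphic in $X_0$,
so $sg$ restricts to a section of $\cP$.
\end{proof}

\subsection{Admissible functions and adapted metrics}

Pseudoconvexity enters through the following inequality.

\begin{lm}\label{levi}
On a collar $\{0<\rho\leq\rho_0\}$ we have
$\ddb\ell+2i\partial\ell\wedge\db\ell\geq-C\omega_0$.
\end{lm}

\begin{proof}
Write $\mathcal L$ for Levi forms. The least eigenvalue of $\mathcal L_\rho$ on
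$\ker\partial\rho$ is a Lipschitz function which is non-negative on $\partial X$.
Decomposing a vector $v$ along $\ker\partial\rho$ and its orthogonal complement
gives $\mathcal L_\rho(v)\geq-C\rho|v|^2-C|v||\partial\rho(v)|$. Hence
\[
\mathcal L_\ell(v)\geq-C|v|^2-C|v||\partial\ell(v)|-|\partial\ell(v)|^2
\geq-C'|v|^2-2|\partial\ell(v)|^2.\qedhere
\]
\end{proof}

\begin{dt}
A 2-convex function $\varphi$ on $M$ is admissible if all the sets
$X\cup\{\varphi\leq c\}$ are compact, $\varphi-\ell$ extends smoothly across
$\partial X$, and $\ddb\varphi+2i\partial\ell\wedge\db\ell\geq\omega_0$ near
$\partial X$. We then write $M_c=\{\varphi<c\}$.
\end{dt}

An admissible function is a proper map $M\to\R$, and $e^\varphi$ is comparable to
$\rho$ near $\partial X$.

\begin{lm}\label{exists}
Under the hypothesis of Theorem \ref{main} {\rm(2)} an admissible function exists.
\end{lm}

\begin{proof}
Shrink the collar of Lemma \ref{levi} so that $\psi$ is strictly plurisubharmonic
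on its closure, and choose $\lambda>0$ with $\lambda\,\ddb\psi\geq(C+1)\omega_0$
there. Let $\gamma:\R\to\R$ be smooth, with $0\leq\gamma'\leq1$, $\gamma'=1$ near
$-\infty$, and $\gamma=0$ on $[\log(\rho_0/2),\infty)$. Put
$\varphi=\lambda\psi+\gamma(\ell)$, the last term being zero beyond the collar. In
the collar, on the hyperplane $\ker\partial\rho$,
\[
\ddb\varphi=\lambda\,\ddb\psi+\gamma'(\ell)\,\ddb\ell\geq\omega_0 .
\]
So $\varphi$ is 2-convex. The other conditions follow from the construction and
Lemma \ref{levi}.
\end{proof}

We denote by $\lambda_1\leq\lambda_2\leq\cdots$ the eigenvalues of a real
$(1,1)$-form with respect to a metric $\omega$. We shall use the following remark
twice:
\begin{equation}\label{rankone}
0\leq\theta\leq\tfrac32\omega,\quad\operatorname{rank}\theta\leq1
\quad\Longrightarrow\quad(\lambda_1+\lambda_2)(\omega-\theta)\geq\tfrac12 .
\end{equation}

\begin{lm}\label{metric}
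Let $\varphi$ be admissible. There is a smooth $(1,1)$-form $\theta\geq0$ on $M$, of
rank at most one and equal to $6i\partial\ell\wedge\db\ell$ near $\partial X$, such
that $\omega=\ddb\varphi+\theta$ is a metric and $\theta\leq\frac32\omega$. On each
$M_c$ we have $\omega_0\leq C\omega$ and $|d\varphi|_\omega+|d\theta|_\omega\leq C$.
In fixed charts of $\cX$, the coefficients of $\omega$ are $O(e^{-2\varphi})$ and
their first derivatives are $O(e^{-3\varphi})$ on $M_c$.
\end{lm}

\begin{proof}
For the first assertion we need $\ddb\varphi+\frac13\theta>0$. On a collar this
holds for $\theta_1=6i\partial\ell\wedge\db\ell$. Choose an auxiliary metric on $M$
which equals $\ddb\varphi+\theta_1$ on a smaller collar, and use it to identify
$(1,1)$-forms with Hermitian endomorphisms. Let $\Gamma$ correspond to
$\ddb\varphi$. Choose a smooth function $\mu$ with
$0<\mu\leq\min(1,\lambda_2(\Gamma))$. Choose also a smooth $f:\R\to[0,\infty)$ which
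vanishes on $[1,\infty)$ and satisfies $t+f(t)/3>0$ for all $t$. Then
$\theta_2=\mu f(\Gamma/\mu)$ is smooth, semipositive, of rank at most one, and
$\Gamma+\frac13\theta_2>0$.

On the smaller collar $\Gamma$ is the identity on $\ker\partial\ell$, so both
$\theta_1$ and $\theta_2$ vanish on this hyperplane. Patching them by a cut-off
function therefore preserves the rank condition, and gives $\theta$.

The bounds need only be checked near $\partial X$. There
$\omega\geq\omega_0+4i\partial\ell\wedge\db\ell$, so $d\ell$ and $d\varphi$ are
$\omega$-bounded. So is $\ddb\ell=\omega-\theta-\ddb(\varphi-\ell)$, and hence so is
$d\theta$. The bounds on the coefficients follow by differentiating $\log\rho$.
\end{proof}

\subsection{Approximate solutions in degree two}

By \emph{background data} near a compact set $Y\subset\cX$ we mean a finite atlas, a
smooth bundle $\Pi$, a smooth structure $A^0$ and a Hermitian metric on $\ad\Pi$,
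all defined near $Y$. Let $\Omega\subset Y$ be open. On $\Omega$ consider a complete
Hermitian metric $\omega$, a smooth real function $\Psi$, and a smooth structure
$A$, not necessarily integrable. Put $D=D_A$ and
\[
\|f\|^2=\int_\Omega|f|_\omega^2\,e^{-\Psi}dV .
\]
Note that $dV$ is the volume form of $\omega_0$, not that of $\omega$. Assume that
\begin{equation}\label{hyp}
\omega_0\leq C_0\omega,\qquad|d\omega|_\omega\leq C_0,\qquad
|A-A^0|_\omega\leq C_0,\qquad|F_A|_\omega\leq\epsilon\leq C_0 .
\end{equation}

\begin{lm}\label{L2}
There are constants $N_0,C\geq1$, depending only on $C_0$ and the background data,
with the following property. Suppose that $(\lambda_1+\lambda_2)(\ddb\Psi)\geq N_0$
with respect to $\omega$. Then every smooth $\ad\Pi$-valued $(0,2)$-form $f$ with
$\|f\|+\|Df\|<\infty$ can be written $f=Db+w$, with $b,w$ smooth and
\begin{equation}\label{L2est}
\|b\|\leq\|f\|,\qquad\|w\|\leq C(\|Df\|+\epsilon\|f\|).
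\end{equation}
Moreover, let $L\geq1$ and let $B\subset\Omega$ be a coordinate ball with centre $x$
and radius $1/L$. Suppose that the coefficients of $\omega$, their first
derivatives, and the first derivatives of $\Psi$ are bounded by $L$ on $B$. Then
\begin{equation}\label{pointwise}
\begin{split}
|b(x)|_\omega&\leq CL^{2n}e^{\Psi(x)/2}\|f\|+C\sup_B(|f|_\omega+|Df|_\omega),\\
|w(x)|_\omega&\leq CL^{2n}e^{\Psi(x)/2}(\|Df\|+\epsilon\|f\|)
+C\sup_B(|Df|_\omega+\epsilon|f|_\omega).
\end{split}
\end{equation}
\end{lm}

\begin{proof}
\emph{The a priori estimate.} The Bochner--Kodaira--Nakano identity with torsion
\cite[VII.1]{De} and the Cauchy--Schwarz inequality give, for compactly supported
scalar $(n,2)$-forms $u$,
\[
\int(\lambda_1+\lambda_2)(\ddb\Psi)\,|u|^2_\omega e^{-\Psi}dV_\omega
\leq C\int\big(|\db u|_\omega^2+|\db^*u|_\omega^2+|u|_\omega^2\big)e^{-\Psi}dV_\omega .
\]
Here $C$ depends only on $n$ and the bound for $|d\omega|_\omega$. In a chart,
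multiplication by $dx_1\wedge\dots\wedge dx_n$ turns this into the same inequality
for $(0,2)$-forms, with Lebesgue measure in place of $dV_\omega$.

Let $D^*$ be the formal adjoint of $D$ for $\|\cdot\|$. In a fixed unitary frame of
$\ad\Pi$, the operators $D$ and $D^*$ differ from the scalar ones by terms of order
zero. By \eqref{hyp} these terms are bounded independently of $\Psi$, and so are the
differentials of a fixed partition of unity. Summing over the charts and taking
$N_0$ large, we get
\begin{equation}\label{apriori}
\|u\|^2\leq\|Du\|^2+\|D^*u\|^2
\end{equation}
for all compactly supported smooth $\ad\Pi$-valued $(0,2)$-forms.

\emph{The decomposition.} Apply the Riesz representation theorem in the completion
of the test forms for the right side of \eqref{apriori}. It gives a solution $u$ of
$(DD^*+D^*D)u=f$, which is smooth by ellipticity. Put $b=D^*u$, $v=Du$, $w=D^*v$.
Then $\|u\|^2\leq\|b\|^2+\|v\|^2=(f,u)$, so $\|u\|,\|b\|,\|v\|\leq\|f\|$. The
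operator $F=D^2$ has order zero and pointwise norm at most $C\epsilon$, and
\begin{equation}\label{system}
\begin{aligned}
Du&=v,& Db&=f-w,& Dv&=Fu,& Dw&=Df-Fb,\\
D^*u&=b,& D^*b&=F^*u,& D^*v&=w,& D^*w&=F^*v .
\end{aligned}
\end{equation}
By completeness there are compactly supported functions $\chi_j\nearrow1$ with
$\sup|d\chi_j|_\omega\to0$. We have
\[
\|\chi_jw\|^2=(\chi_j^2w,f)-(D^*(\chi_j^2w),b)
\leq C\|\chi_jw\|\|f\|+C\epsilon\|f\|^2,
\]
so $\|w\|\leq C\|f\|$. We may now apply \eqref{apriori} to $\chi_jw$ and let
$j\to\infty$. With the last column of \eqref{system}, this proves \eqref{L2est}.

\emph{The pointwise estimates.} Put $\varrho=1/(C_1L)$ with $C_1$ a large constant.
Choose affine coordinates centred at $x$ in which $\varrho^{-2}\omega(x)$ is the
Euclidean metric. Their unit ball $B'$ lies in $B$, and in these coordinates $dV$
has density at least $L^{-3n}/C$. On $B'$ the metric $\varrho^{-2}\omega$ is
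$\cC^1$-close to the Euclidean one, and $\Psi$ has bounded gradient.

Hence, in $\omega$-orthonormal frames, $\mathcal D=\varrho(D+D^*)$ is a first order
elliptic system on $B'$. Its ellipticity constant, the Lipschitz norms of its
leading coefficients and the sup norms of its other coefficients are uniformly
bounded. Interior $L^p$ estimates and finitely many Sobolev embeddings show that
\[
|\mathcal DU|\leq C|U|+h\quad\Longrightarrow\quad
\sup_{\frac12B'}|U|\leq C'\big(\|U\|_{L^2(B')}+\sup_{B'}h\big).
\]
By \eqref{system} this applies to $U=(u,b,v,w)$ with $h=C(|f|_\omega+|Df|_\omega)$.
It bounds $b$ and $v$ on $\frac12B'$ by the right side of the first line of
\eqref{pointwise}. Apply it once more, on $\frac12B'$, to $U=w$ with
$h=C|Df|_\omega+C\epsilon(|b|_\omega+|v|_\omega)$, and use \eqref{L2est}. This gives
the second line.
\end{proof}

\subsection{Weighted estimates outside a pseudoconvex boundary}\label{weights}

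Fix an admissible function $\varphi$, the metric $\omega$ of Lemma \ref{metric}, a
number $c^*$, and background data near the closure of $M_{c^*}$ in $\cX$. Let
$\xi:\R\to\R$ be a smooth function with
\begin{equation}\label{xi}
\xi=0\text{ on }[0,\infty),\qquad-1\leq\xi''\leq0,\qquad
\lim_{t\to-\infty}\xi'(t)=+\infty .
\end{equation}
For $N\geq1$ and $c_*\leq c^*$ put $\Xi(t)=Nt+\xi(t-c_*)$. For open sets
$U\subset M$ put
\[
\|f\|_U=\sup_Ue^{-2\varphi}|f|_\omega
+\Big(\int_U|f|_\omega^2\,e^{-\Xi(\varphi)}dV\Big)^{1/2}.
\]
On subsets $U$ of a fixed sublevel set, $\|[b,b']\|_U\leq C\|b\|_U\|b'\|_U$, with $C$
independent of $\xi$ and $c_*$. For $(0,1)$-forms we also use the norms
\[
\tn{b}_{j,c}=\sup_{M_c}|b|_{\omega_0}
+\Big(\int_{M_c}|b|_{\omega_0}^2\,e^{-j\varphi}dV\Big)^{1/2}\qquad(j\in\N).
\]
Since $|b|_{\omega_0}\leq Ce^{-\varphi}|b|_\omega$, the last condition in \eqref{xi}
gives
\begin{equation}\label{flatnorm}
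\tn{b}_{j,c}\leq C_j\|b\|_{M_c}\quad\text{for all }j .
\end{equation}
Also $|b|_{\omega_0}\leq Ce^{\varphi}\|b\|_{M_c}$. So a continuous form with
$\|b\|_{M_c}<\infty$ is flat when extended by zero to $X$.

\begin{pr}\label{global}
There are constants $N,C,\nu$, independent of $\xi$ and $c_*$, with the following
property. Let $c_*\leq c\leq c^*$ and $0<\delta\leq1$. Let $A$ be a smooth structure
on $M_c$ with $|A-A^0|_\omega\leq1$ and $\|F_A\|_{M_c}\leq\epsilon\leq1$. Then
$F_A=D_Ab+w$ on $M_c$, with $b,w$ smooth and
\[
\|b\|_{M_{c-\delta}}\leq C\delta^{-\nu}\epsilon,\qquad
\|w\|_{M_{c-\delta}}\leq C\delta^{-\nu}\epsilon^2 .
\]
\end{pr}

\begin{proof}
On $M_c$ put $p=(1-e^{\varphi-c})^{-1}\geq1$ and $\Phi=\varphi+\log p$. Then
$d\Phi=p\,d\varphi$ and $dp=p(p-1)\,d\varphi$. Define
\[
\omega_c=\ddb\Phi+p\theta=p\omega+p(p-1)\,i\partial\varphi\wedge\db\varphi\geq\omega,
\qquad\Psi=\Xi(\Phi).
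\]
Since $p^2=p+p(p-1)$ and $|d\varphi|_\omega\leq C$, we have
$|d\Phi|_{\omega_c}\leq C$. As $\Phi:M_c\to\R$ is proper, $\omega_c$ is complete.
Moreover $p\theta\leq\frac32\omega_c$, so
\[
d\omega_c=(p-1)\,d\varphi\wedge p\theta+p\,d\theta
\]
is $\omega_c$-bounded. Thus \eqref{hyp} holds for $\omega_c$, uniformly in $c$, with
$C\epsilon$ in place of $\epsilon$. Next,
\[
\ddb\Psi=\Xi'(\Phi)(\omega_c-p\theta)+\Xi''(\Phi)\,i\partial\Phi\wedge\db\Phi .
\]
By \eqref{rankone} and \eqref{xi}, this form has $\lambda_1+\lambda_2\geq N/2-C$. Fix
$N\geq12n+4$ so large that Lemma \ref{L2} applies, and take $f=F_A$. We have
$D_Af=0$. The $L^2$ norm of $f$ in that lemma is at most $\epsilon$, because
$\omega_c\geq\omega$ and $\Psi\geq\Xi(\varphi)$.

On $M_{c-\delta}$ we have $p\leq2/\delta$ and $\omega_c\leq C\delta^{-2}\omega$. By
concavity of $\Xi$,
\[
\Psi-\Xi(\varphi)\leq\Xi'(\varphi)\log p\leq(N+c-\varphi)\log p
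\leq N\log(2/\delta)+C,
\]
since $-t\log(1-e^{-t})$ is bounded for $t>0$. So \eqref{L2est} gives the required
bounds for the integral parts of the norms.

At $x\in M_{c-\delta}$ take $L=C\delta^{-3}e^{-3\varphi(x)}$ with $C$ large. On the
ball of radius $1/L$ about $x$, the function $\varphi$ varies by at most $\delta/2$.
Lemma \ref{metric} and the inequality $\Xi'(\Phi)\leq N+c^*-\varphi$ show that
\eqref{pointwise} applies. Since $\xi\leq0$,
\[
L^{2n}e^{\Psi/2}\leq C\delta^{-6n-N/2}e^{(N/2-6n)\varphi}
\leq C'\delta^{-6n-N/2}e^{2\varphi}\quad\text{at }x .
\]
This gives the bounds for the suprema.
\end{proof}

\section{The proof of the main theorem}

We need two forms of the Oka principle. The second is used only to reduce the
finite regularity classes to $\cC^\infty$.

\begin{pr}\label{oka}
\begin{enumerate}
\item Every continuous section of a holomorphic principal bundle on a Stein
manifold is homotopic to a holomorphic section.
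\item Let $D\Subset\C^n$ be strictly convex with smooth boundary, and let
$\rg\neq\cC^\infty$. A topologically trivial holomorphic principal bundle $\cP$ of
class $\rg$ on $\bar D$ is trivial.
\end{enumerate}
\end{pr}

\begin{proof}
Part (1) is Grauert's theorem \cite{Gr}. Part (2) for $\rg=\cC^k$ follows from
\cite[Theorem 1.7]{DF}. For $\rg=\Lambda^r_{\rm loc}$ it is deduced in \cite{Te2}
from \cite{Fo}. The current version \cite[Theorem 1.2]{Fo} provides a holomorphic
section of class $\Lambda^{r_1}$ for any $r_1<r$, so we show how to recover the
exponent $r$.

Fix $0<r_0<r_1<\min(r,1)$ and such a section $s'$. Cover $\bar D$ by finitely many
small sets on which $\cP$ is trivial. Translating the local expressions of $s'$
inwards, we get local sections $s_j$ of $\cP$ arbitrarily close to $s'$ in
$\Lambda^{r_0}$. Let $\chi=(\chi_j)$ be a fixed subordinate partition of unity. Define
a global section $s$ near $s'$ by
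\[
\sum_j\chi_j\log(s^{-1}s_j)=0 .
\]
By the implicit function theorem, locally $s=s_j\exp\Theta(\chi,v)$, where
$v=(\log(s_j^{-1}s_l))_l$, the map $\Theta$ is holomorphic, and $\Theta(\cdot,0)=0$.
Since $\db v=0$, the form $\alpha=s^{-1}\db s$ involves no derivative of $v$. Thus $s$
and $\alpha$ are of class $\Lambda^r$, and $\alpha$ is as small as we wish in
$\Lambda^{r_0}$.

On $D$ there are homotopy operators $H$ for $\db$ which are bounded on
$\Lambda^t(\bar D)$ for every $t>0$ \cite{Ya}. Use them in the iteration
\eqref{newton}. The product estimate
$\|fg\|_{\Lambda^t}\leq C(\|f\|_\infty\|g\|_{\Lambda^t}+\|f\|_{\Lambda^t}\|g\|_\infty)$
gives
\[
\|\alpha^{\exp u}\|_{\Lambda^t}\leq C\|\alpha\|_{\Lambda^{r_0}}\|\alpha\|_{\Lambda^t}
\qquad(t=r_0,\,r).
\]
Hence $\sum_k\|u_k\|_{\Lambda^r}<\infty$, and the product
$g=\exp u_0\exp u_1\cdots$ converges in $\Lambda^r$. Then $sg$ is a global section
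of $\cP$.
\end{proof}

In the next two propositions $\rg=\cC^\infty$, the function $\varphi$ is admissible,
and $P'$ is a topological bundle on $\cX\setminus K$ with $P'|_{X\setminus K}=P$. By an
\emph{extension over} an open set $W\supset X$ we mean a holomorphic structure on
$P'|_{W\setminus K}$ whose local sections restrict to sections of $\cP$. The norms
$\tn{\cdot}_{j,c}$ are taken for a fixed continuous metric on $\ad P'$.

\begin{pr}\label{collar}
There is an extension over $X\cup M_c$ for some $c\in\R$.
\end{pr}

\begin{proof}
If $X=\emptyset$, take $c<\min\varphi$. Otherwise extend the smooth bundle underlying
$\cP$ to a smooth bundle $\Pi$ over an outer collar. Since the collar deformation
retracts to $\partial X$, the identification of $\Pi$ with $P'$ extends over it.
Extend the structure of $\cP$ to a smooth structure $A^0$ on $\Pi$. The form
$F_{A^0}$ vanishes on $X\setminus K$, hence to infinite order along $\partial X$.

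Choose $c^*<0$ so that these data are defined near the closure of $M_{c^*}$, and let
$N$ be given by Proposition \ref{global}. The function
$|F_{A^0}|^2_\omega e^{-j\varphi}$ is integrable on $M_{c^*}$ for every $j$. Letting
$\xi'$ grow slowly enough, we find $\xi$ as in \eqref{xi} for which
$|F_{A^0}|_\omega^2e^{-N\varphi-\xi(\varphi)}$ is integrable. For $c_*\leq0$ we have
$\xi(\varphi-c_*)\geq\xi(\varphi)$. Therefore
\[
\epsilon_0:=\|F_{A^0}\|_{M_{c_*+1}}\longrightarrow0\quad\text{as }c_*\to-\infty .
\]

Put $c_k=c_*+2^{-k}$, $\epsilon_{k+1}=\epsilon_k^{3/2}$ and $A_0=A^0$. Suppose that
$A_k$ is defined on $M_{c_k}$, with $|A_k-A^0|_\omega\leq1$ and
$\|F_{A_k}\|_{M_{c_k}}\leq\epsilon_k$. Write $F_{A_k}=D_{A_k}b_k+w_k$ by Proposition
\ref{global}, and set $A_{k+1}=A_k-b_k$. By \eqref{identities},
$F_{A_{k+1}}=w_k+\frac12[b_k,b_k]$. Thus
\[
\|b_k\|_{M_{c_{k+1}}}\leq C2^{k\nu}\epsilon_k,\qquad
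\|F_{A_{k+1}}\|_{M_{c_{k+1}}}\leq C4^{k\nu}\epsilon_k^2 .
\]
The constants do not depend on $c_*$. For $c_*$ sufficiently negative the right sides
are at most $\epsilon_k^{1/2}$ and $\epsilon_{k+1}$ for all $k$, and the induction
continues indefinitely. The sum $b=\sum b_k$ is continuous with
$\|b\|_{M_{c_*}}<\infty$, so it is flat. The structure $A^0-b$ is integrable on
$M_{c_*}$, and Lemma \ref{boundary} completes the proof.
\end{proof}

Fix $c\in\R$. An \emph{$\eta$-perturbation} of $\varphi$ is a smooth function
$\varphi'$ such that $\varphi'-\varphi$ is supported in the compact set
$\{|\varphi-c|\leq1\}$ and has $\cC^2$ norm at most $\eta$. In the next proposition
it is essential that the size of the bump does not depend on the bundle.

\begin{pr}\label{bump}
Let $\varphi(x_0)=c$. There are a neighbourhood $V\subset\{|\varphi-c|<1\}$ of $x_0$
and a number $\eta>0$, depending only on $\varphi$ and $x_0$, with the following
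property.

Let $\varphi_+\leq\varphi_-$ be $\eta$-perturbations of $\varphi$ which agree outside
a compact subset of $V$. Let $\cQ$ be an extension over a neighbourhood of
$X\cup\{\varphi_-\leq c\}$, and let $j\in\N$. Then there is an extension $\cQ'$ over a
neighbourhood of $X\cup\{\varphi_+\leq c\}$ such that $\cQ'=\cQ+b$ over
$X\cup M_{c-1}$, where $b$ is flat and $\tn{b}_{j,c-1}$ is as small as we wish.
\end{pr}

\begin{proof}
\emph{Step 1: the choice of $V$ and $\eta$.} Choose coordinates
$x=(z,y)\in\C\times\C^{n-1}$ centred at $x_0$, and write $B_t=\{|x|<t\}$. By
2-convexity we can arrange that the coordinates are defined near
$\bar B_1\subset\{|\varphi-c|<1\}$, and that $\varphi$ is strictly plurisubharmonic
in $y$ on $\bar B_1$. For large $\lambda$ the same is true of
\[
\tau=\lambda(\varphi-c)-16|x|^2 .
\]
We have $\tau(0)=0$, and $\tau\leq-16|x|^2$ on $\{\varphi\leq c\}$. Put
\[
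\sigma=\frac1{48n+32},
\]
and choose $t\in(0,1/8)$ with $|\tau|\leq\sigma$ on $B_{4t}$.

Let $\kappa_0\geq0$ be smooth and supported in $B_{2t}$, with $\kappa_0(0)>0$, and so
small that $\varphi+\kappa_0$ is 2-convex. The compact set
$\bar B_1\cap\{\varphi+\kappa_0\leq c\}$ does not contain $0$. So $\tau<-2\beta$ on it
for some $\beta\in(0,\sigma)$. Choose $t'\in(0,t/4)$ with $\tau\geq-\beta$ on
$B_{4t'}$, and put $V=B_{t'}$. Finally choose $\eta\in(0,1/2)$ so small that:
\begin{enumerate}[(i)]
\item for each $\eta$-perturbation $\varphi'$, the functions $\varphi'$ and
$\varphi'+\kappa_0$ are admissible, and $\varphi'$ is strictly plurisubharmonic in
$y$ on $\bar B_1$;
\item on $\bar B_1\cap\{\varphi\leq c+2\eta\}$ we have $\tau\leq\sigma$, and
$\tau\leq-3$ where $|x|\geq1/2$;
\item on $\bar B_1\cap\{\varphi+\kappa_0\leq c+2\eta\}$ we have $\tau\leq-2\beta$.
\end{enumerate}

Now let $\varphi_\pm$ and $\cQ$ be given. Choose $0<d\leq\eta/2$ so that $\cQ$ is an
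extension over a neighbourhood of $X\cup\{\varphi_-\leq c+2d\}$. Regard $\cQ$ as a
smooth bundle with a smooth integrable structure $A^0$. Put
$\hat\varphi=\varphi_-+\kappa_0$. Then $\hat\varphi\geq\varphi_-\geq\varphi_+$, with
equality outside $B_{2t}$. Fix $T>0$ such that
\begin{equation}\label{T}
\ddb\phi+T\,i\,dz\wedge d\bar z>0\ \text{ on }\bar B_1
\quad\text{for }\phi=\varphi_-,\ \varphi_+,\ \tau .
\end{equation}
For these three functions, $\tilde\phi(x,\zeta)=\phi(x)+T|\zeta-\bar z|^2$ is
plurisubharmonic near $\bar B_1\times\C\subset\C^{n+1}$.

\smallskip
\emph{Step 2: a normal form.} Let $S=\bar B_1\cap\{\varphi_-\leq c+2d\}$ and
$\tilde S=\{(x,\bar z):x\in S\}$. For small $d'>0$ the pseudoconvex open sets
\[
\{|x|<1+d',\ |\zeta-\bar z|<d',\ \tilde\varphi_-<c+2d+d'\}
\]
form a neighbourhood basis of $\tilde S$. Pull $\cQ$ back to one of them by
$(x,\zeta)\mapsto x$. Let $s'$ be a continuous section of $P'$ near $\bar B_1$. By
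Proposition \ref{oka} (1), the pull-back of $s'$ is homotopic to a holomorphic
section $\tilde s$. Put
\[
\tilde a=\tilde s^{-1}\partial_\zeta\tilde s,\qquad
s(x)=\tilde s(x,\bar z),\qquad a(x)=\tilde a(x,\bar z).
\]
The $\g$-valued function $\tilde a$ is holomorphic near $\tilde S$. The section $s$ of
$\cQ$ is smooth near $S$ and homotopic to $s'$, and
\[
A^0_s=a\,d\bar z,\qquad a\text{ holomorphic in }y .
\]

Let $W_\pm=X\cup\{\varphi_\pm<c+2d\}$ and $\Omega=B_1\cap W_+$. Then
$W_+=W_-\cup\Omega$ and $\Omega\setminus W_-\subset V$. Use $s$ to glue
$\cQ|_{W_-\setminus K}$ to $\Omega\times G$. This gives a smooth bundle $\Pi$ on
$W_+\setminus K$, in which $s$ extends to all of $\Omega$.

Cutting off the homotopy between $s'$ and $s$, we get a continuous section $s''$ of
$P'$ over $\Omega$, equal to $s'$ in $B_{2t'}$ and to $s$ outside $B_{3t'}$. We
identify $\Pi$ topologically with $P'$ by sending $s$ to $s''$ over $\Omega$, and by
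the identity outside $\bar B_{3t'}$.

\smallskip
\emph{Step 3: an almost integrable structure on $\Pi$.} Choose a smooth Hermitian
metric on $\ad\Pi$. From now on $\omega$ and $\|\cdot\|_U$ are the objects of Section
\ref{weights} for the admissible function $\hat\varphi$, with $c_*=c$, $c^*=c+d$,
reference structure $A^0$, any fixed $\xi$, and $N$ as in Proposition \ref{global}.
Put $U_0=\{\varphi_+<c+d\}$. For $U\subset B_1\cap U_0$, the norm $\|\cdot\|_U$ is
uniformly equivalent to the Euclidean sup norm in the frame $s$.

Let $\epsilon_0>0$ be a small parameter. The constants $C,\nu$ below may change from
line to line, but depend neither on $\epsilon_0$ nor on the index $k$ of Step 4.

Let $\kappa$ be a smooth function which is $0$ on $B_{2t'}$ and $1$ outside
$B_{3t'}$. For a fixed small $d'>0$, the function $\kappa\tilde a$ is well defined,
smooth and bounded on the pseudoconvex open set
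\[
\tilde\Omega=\{|x|<1,\ |\zeta-\bar z|<d',\ \tilde\varphi_+<c+2d\}.
\]
Indeed, the points of $\tilde\Omega$ with $|x|\geq t'$ lie within $d'$ of $\tilde S$.

By H\"ormander's theorem \cite{Ho}, $\db$ can be solved on a bounded pseudoconvex
open set in $L^2$ with any plurisubharmonic weight, with a constant depending only
on the diameter. Use the weight $2|\log\epsilon_0|\,\tilde\tau$. Since
$\tilde\tau\geq-\beta$ on $\supp d\kappa$, we obtain a smooth $\tilde h$ with
\[
\db\tilde h=\tilde a\,\db\kappa,\qquad
\int_{\tilde\Omega}|\tilde h|^2\epsilon_0^{2\tilde\tau}\leq C\epsilon_0^{-2\beta}.
\]
At the centre of a ball of radius $\varrho$ in $\tilde\Omega$ we have
$|\tilde h|\leq C(\varrho^{-n-1}\|\tilde h\|_{L^2}+\varrho\sup|\db\tilde h|)$, the
norms being taken over the ball. Take $\varrho=1/|\log\epsilon_0|$ and put
$h(x)=\tilde h(x,\bar z)$. The second term occurs only for $x\in B_{4t'}$, where
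$\tau\geq-\beta$. Hence
\begin{equation}\label{h}
|h(x)|\leq C|\log\epsilon_0|^{n+1}\epsilon_0^{-\beta-\tau(x)}
\quad\text{on }\bar B_{3/4}\cap\{\varphi_+\leq c+d\}.
\end{equation}

Let $\chi$ be a cut-off function supported in $B_{3/4}$ and equal to $1$ on
$B_{1/2}$. Define a smooth structure $A_0$ over $(X\cup U_0)\setminus K$ by
\[
(A_0)_s=(\kappa a-\chi h)\,d\bar z\ \text{ in }B_1,\qquad
A_0=A^0\ \text{ outside }\supp\chi .
\]
Both $a$ and $\kappa a-h$ are holomorphic in $y$, so
$F_{A_0}=-h\,\db\chi\wedge d\bar z$. By (iii), the set $\{\hat\varphi<c+d\}$ does not
meet $B_{4t'}$, so $A_0-A^0=-\chi h\,d\bar z$ on it. For small $\epsilon_0$,
properties (ii), (iii) and \eqref{h} now give
\begin{equation}\label{start}
\begin{gathered}
\|F_{A_0}\|_{U_0}\leq\epsilon_0,\qquad
|\kappa a-\chi h|\leq\epsilon_0^{-3\sigma}\ \text{ on }B_1\cap U_0,\\
|A_0-A^0|_\omega\leq\tfrac12\ \text{ on }\{\hat\varphi<c+d\}.
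\end{gathered}
\end{equation}

\smallskip
\emph{Step 4: the iteration.} Put
\[
c_k=c+\tfrac d2+2^{-k-1}d,\qquad U_k=\{\varphi_+<c_k\},\qquad
\epsilon_{k+1}=\epsilon_k^{5/4}.
\]
For small $\epsilon_0$ we construct smooth structures $A_k$ on $U_k$ with
\begin{equation}\label{induction}
\|F_{A_k}\|_{U_k}\leq\epsilon_k,\qquad
\|A_{k+1}-A_k\|_{U_{k+1}}\leq\epsilon_k^{1/2}.
\end{equation}
Suppose that $A=A_k$ has been constructed, so that
$\|A-A_0\|_{U_k}\leq2\epsilon_0^{1/2}$. Write $D=D_A$, $\epsilon=\epsilon_k$,
$\delta=(c_k-c_{k+1})/2$ and $U'=\{\varphi_+<c_k-\delta\}$.

\smallskip
(a) \emph{Moving the error into $\bar B_{3t}$.} On $\{\hat\varphi<c_k\}\subset U_k$
we have $|A-A^0|_\omega\leq1$ by \eqref{start}. Proposition \ref{global} gives
$F_A=Db_1+w_1$ there. On $\{\hat\varphi<c_k-\delta\}$ the norms of $b_1$ and $w_1$ are
at most $C\delta^{-\nu}\epsilon$ and $C\delta^{-\nu}\epsilon^2$.

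Let $\kappa_1$ be a fixed smooth function which is $0$ near $\bar B_{2t}$ and $1$
outside $B_{3t}$. Since $\hat\varphi=\varphi_+$ on $\supp\kappa_1$, the forms
$\kappa_1b_1$ and $\kappa_1w_1$ are defined on $U'$. Put
\[
f=F_A-D(\kappa_1b_1)-\kappa_1w_1=(1-\kappa_1)F_A-\db\kappa_1\wedge b_1 .
\]
From $DF_A=0$ we get $Df=-\db\kappa_1\wedge w_1$. Thus, on $U'$,
\begin{equation}\label{f}
\supp f\subset\bar B_{3t},\qquad|f|\leq C\delta^{-\nu}\epsilon,\qquad
|Df|\leq C\delta^{-\nu}\epsilon^2 .
\end{equation}

\smallskip
(b) \emph{Solving in the chart.} On $\Omega'=B_1\cap U'$ the function
$q=c_k-\delta-\varphi_+$ satisfies $0<q\leq C$. For a constant $N'\geq1$ to be
chosen, put
\begin{gather*}
\Phi=-\log q-\log(1-|x|^2)+\frac{2|\log\epsilon|}{N'}\,\tau,\qquad\Psi=N'\Phi,\\
\theta'=\epsilon^{-6\sigma}q^{-1}\,i\,dz\wedge d\bar z,\qquad
\omega'=\ddb\Phi+\theta' .
\end{gather*}
For small $\epsilon_0$ we have
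$T/q+2T|\log\epsilon|\leq\epsilon^{-6\sigma}/(3q)$. So \eqref{T} gives
\[
\omega'\geq-\ddb\log(1-|x|^2)+i\partial\log q\wedge\db\log q+\tfrac23\theta' .
\]
It follows that $\omega'$ is a complete metric on $\Omega'$, with
$\omega_0\leq C\omega'$ and $\theta'\leq\frac32\omega'$. It also follows that
$d\omega'=-d\log q\wedge\theta'$ is $\omega'$-bounded, and that
$|d\bar z|_{\omega'}\leq C\epsilon^{3\sigma}$. By the last inequality and
\eqref{start},
\[
|A_s|_{\omega'}\leq C\epsilon^{3\sigma}\epsilon_0^{-3\sigma}+C\epsilon_0^{1/2}\leq C' .
\]

Take as background the trivial bundle near $\bar B_1$ with its trivial structure,
identified with $\Pi$ over $\Omega'$ by $s$. We have shown that \eqref{hyp} holds for
$\omega'$, with $C\epsilon$ in place of $\epsilon$ and with $C_0$ independent of $N'$,
$k$ and $\epsilon_0$. Choose $N'=2N_0$. By \eqref{rankone}, Lemma \ref{L2} applies
and gives $f=Db_2+w_2$ on $\Omega'$.

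We have $e^{-\Psi}=q^{N'}(1-|x|^2)^{N'}\epsilon^{2\tau}$, and $\tau\geq-\sigma$ on
$B_{4t}$. By \eqref{f}, the $L^2$ norms in Lemma \ref{L2} satisfy
\[
\|f\|\leq C\delta^{-\nu}\epsilon^{1-\sigma},\qquad
\|Df\|\leq C\delta^{-\nu}\epsilon^{2-\sigma}.
\]
Let $x\in B_{3/4}\cap U_{k+1}$. Then $q(x)\geq\delta$, so
$e^{\Psi(x)/2}\leq C\delta^{-N'}\epsilon^{-\tau(x)}$, and \eqref{pointwise} applies with
$L=C\delta^{-3}\epsilon^{-6\sigma}$. The suprema in \eqref{pointwise} vanish unless
$x\in B_{4t}$, and in that case $\epsilon^{-\sigma-\tau(x)}\geq1$. Passing from
$\omega'$-norms to Euclidean norms costs at most a factor $CL$. Therefore
\[
|b_2(x)|\leq C\delta^{-\nu}\epsilon^{1-(12n+7)\sigma-\tau(x)},\qquad
|w_2(x)|\leq C\delta^{-\nu}\epsilon^{2-(12n+7)\sigma-\tau(x)} .
\]
The exponents of $\epsilon$ do not involve $N$ or $N'$. This is why $\sigma$ could be
chosen before the bundle. Since $(12n+8)\sigma=1/4$, property (ii) gives, on
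$B_{3/4}\cap U_{k+1}$,
\begin{equation}\label{b2}
|b_2|\leq C\delta^{-\nu}\epsilon^{3/4},\qquad
|w_2|\leq C\delta^{-\nu}\epsilon^{7/4},\qquad
|\db\chi\wedge b_2|\leq C\delta^{-\nu}\epsilon^{3}.
\end{equation}

\smallskip
(c) \emph{The new structure.} On $U_{k+1}$ put $b_3=\kappa_1b_1+\chi b_2$ and
$A_{k+1}=A-b_3$. Since $\chi f=f$, formula \eqref{identities} gives
\[
F_{A_{k+1}}=\kappa_1w_1+\chi w_2-\db\chi\wedge b_2+\tfrac12[b_3,b_3].
\]
By (a) and \eqref{b2},
\[
\|b_3\|_{U_{k+1}}\leq C\delta^{-\nu}\epsilon^{3/4},\qquad
\|F_{A_{k+1}}\|_{U_{k+1}}\leq C\delta^{-\nu}\epsilon^{3/2}.
\]
Here $\delta=2^{-k-3}d$ and $\epsilon=\epsilon_0^{(5/4)^k}$. For small $\epsilon_0$ we
have $C\delta^{-\nu}\epsilon^{1/4}\leq1$ for every $k$. This proves \eqref{induction}.

\smallskip
\emph{Step 5: the limit.} On $U_\infty=\{\varphi_+<c+d/2\}$ the structures $A_k$
converge locally uniformly to an integrable structure $A_0+b$, with
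$\|b\|_{U_\infty}\leq2\epsilon_0^{1/2}$. In particular $b$ is flat. By Lemma
\ref{boundary} it defines an extension $\cQ'$ over $X\cup U_\infty$. The set
$M_{c-1}\subset U_\infty$ does not meet $\bar B_1$, and $\hat\varphi=\varphi$ on it. So
$\cQ'=\cQ+b$ over $X\cup M_{c-1}$. Finally, \eqref{flatnorm} gives
$\tn{b}_{j,c-1}\leq C_j\epsilon_0^{1/2}$, with $C_j$ independent of $\epsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to $\rg=\cC^\infty$. If $\rg\neq\cC^\infty$, then $\partial X$ is
strictly pseudoconvex by \eqref{R}, and we use Teleman's argument
\cite[Propositions 3.2 (1), 3.3 (1) and Theorem 1.1 (1)]{Te2}. A thin outer collar
is reached by finitely many smooth convex bumps avoiding $K$. By Proposition
\ref{oka} (2) the bundle is trivial on the strictly convex base of each bump, so it
can be glued to the trivial bundle on the bump. Thus $\cP$ is the restriction of a
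bundle which is holomorphic across $\partial X$. We replace $\cP$ by the restriction
of class $\cC^\infty$ of that bundle.

\smallskip
(2) Let $\varphi$ be given by Lemma \ref{exists}, and let $c\in\R$. Cover the compact
set $\{\varphi=c\}$ by neighbourhoods $V_1,\dots,V_m$ given by Proposition
\ref{bump}. Choose smooth $\chi_i\geq0$, compactly supported in $V_i$, whose sum is
at most $1$ and equals $1$ near $\{\varphi=c\}$. For $d>0$ put
\[
\varphi^{(l)}=\varphi-d\sum_{i\leq l}\chi_i+d\sum_{i>l}\chi_i\qquad(0\leq l\leq m).
\]
If $d=d(c)<1$ is small, then
\[
\{\varphi^{(0)}\leq c\}=\{\varphi\leq c-d\},\qquad
\{\varphi^{(m)}\leq c\}=\{\varphi\leq c+d\},
\]
and Proposition \ref{bump} applies to each pair $\varphi_-=\varphi^{(l-1)}$,
$\varphi_+=\varphi^{(l)}$. So any extension near $X\cup\{\varphi\leq c-d\}$ yields
one near $X\cup\{\varphi\leq c+d\}$. By \eqref{add}, the two differ over
$X\cup M_{c-1}$ by a flat form, which is arbitrarily small in any prescribed norm
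$\tn{\cdot}_{j,c-1}$. The number $d(c)$ does not depend on the extension.

By Proposition \ref{collar} there is an extension $\cQ_0$ near
$X\cup\{\varphi\leq a_0\}$ for some $a_0$. Choose $a_0<a_1<\cdots\to\infty$ so that
each $[a_j,a_{j+1}]$ lies in one of the intervals $(c-d(c),c+d(c))$. Inductively we
obtain extensions $\cQ_j$ near $X\cup\{\varphi\leq a_j\}$ and flat forms $b_j$ with
\[
\cQ_{j+1}=\cQ_j+b_j\ \text{ over }X\cup M_{a_j-2},\qquad
\tn{b_j}_{j,a_j-2}\leq2^{-j}.
\]

For $l\geq i$ we have $\tn{b}_{i,a}\leq C_{i,a}\tn{b}_{l,a}$, with a constant
independent of $l$: compare the weights on $\{\varphi<0\}$, and use the supremum on
the rest of $M_a$. Hence $b^{(j)}=\sum_{l\geq j}b_l$ converges in every norm
$\tn{\cdot}_{i,a_j-2}$, and its sum is flat. Integrability passes to uniform limits.
So, by \eqref{add} and Lemma \ref{boundary}, $\cQ_j+b^{(j)}$ is an extension over
$X\cup M_{a_j-2}$. By \eqref{add} again, these extensions agree on their common
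domains. They define the required holomorphic structure on $P'$.

\smallskip
(1) and (3). In case (1) put $Z=X$ and $P'=P$, and let $\psi$ be the given strictly
plurisubharmonic function. Let $\rho_Z$ be a defining function of $Z$. Choose a
compact collar $\{0\leq\rho_Z\leq\rho_0\}$ on which $\psi$ is strictly
plurisubharmonic. The bundle $P'$ extends topologically over this collar. By Lemma
\ref{levi} applied to $Z$, there is $\lambda>0$ such that
$\lambda\,\ddb\psi+\ddb\log\rho_Z$ is positive on $\ker\partial\rho_Z$ for
$0<\rho_Z\leq\rho_0$.

Fix $c>\max_{Z\setminus X_0}\lambda\psi$. Choose a smooth $\gamma:\R\to[0,\infty)$
which vanishes near $-\infty$, satisfies $0\leq\gamma'\leq1$, and is so large at
$\log\rho_0$ that
\[
\psi'=\lambda\psi+\gamma(\log\rho_Z)
\]
exceeds $c$ on $\{\rho_Z=\rho_0\}$. The last term is understood to be zero on $Z$. As
in Lemma \ref{exists}, the function $\psi'$ is 2-convex. It equals $\lambda\psi$ near
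$Z\setminus X_0$. The set
\[
\cZ=Z\cup\{0<\rho_Z<\rho_0,\ \psi'<c\}
\]
is an open neighbourhood of $Z$, and does not depend on $K$, $G$ or the bundles. The
function $-\log(c-\psi')$ is 2-convex, exhausts $\cZ\setminus X_0$, and is strictly
plurisubharmonic near $\partial X$. It remains to apply (2) with $\cZ$ in place of
$\cX$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{okaco}]
A continuous section identifies $P$ with the restriction of $P'=\cX\times G$, and
corresponds to the unit section. Apply Theorem \ref{main} (2) with $K=\emptyset$ and a
strictly plurisubharmonic exhaustion of $\cX$. It gives a holomorphic structure on
$P'$ which restricts to $\cP$. By Proposition \ref{oka} (1), the unit section is
homotopic on $\cX$ to a holomorphic section. Restrict this homotopy to $X$.
\end{proof}

\begin{thebibliography}{Fo-book}

\bibitem[AG]{AG} A. Andreotti, H. Grauert, \emph{Th\'eor\`emes de finitude pour la
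cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem[AV]{AV} A. Andreotti, E. Vesentini, \emph{Carleman estimates for the
Laplace--Beltrami equation on complex manifolds}, Publ. Math. IH\'ES 25 (1965),
81--130.

\bibitem[Br]{Br} J. Brinkschulte, \emph{The $\bar\partial$-problem with support
conditions on some weakly pseudoconvex domains}, Ark. Mat. 42 (2004), 259--282.

\bibitem[Ca1]{Ca1} D. Catlin, \emph{A Newlander--Nirenberg theorem for manifolds with
boundary}, Michigan Math. J. 35 (1988), 233--240.

\bibitem[Ca2]{Ca2} D. Catlin, \emph{Sufficient conditions for the extension of CR
structures}, J. Geom. Anal. 4 (1994), 467--538.

\bibitem[Ch]{Ch} S. Cho, \emph{Extension of complex structures on weakly pseudoconvex
compact complex manifolds with boundary}, Math. Z. 211 (1992).

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry},
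online book, 2012.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills
fields}, J. Geom. Phys. 8 (1992), 89--122.

\bibitem[DF]{DF} B. Drinovec Drnov\v sek, F. Forstneri\v c, \emph{Approximation of
holomorphic mappings on strongly pseudoconvex domains}, Forum Math. 20 (2008),
817--840.

\bibitem[Fo]{Fo} F. Forstneri\v c, \emph{The Oka principle for holomorphic fibre
bundles of H\"older--Zygmund classes on strongly pseudoconvex domains},
arXiv:2602.12598, version of 28 November 2026.

\bibitem[Fo-book]{Fo-book} F. Forstneri\v c, \emph{Stein manifolds and holomorphic
mappings}, 2nd ed., Springer, 2017.

\bibitem[Gr]{Gr} H. Grauert, \emph{Analytische Faserungen \"uber
holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958), 263--273.

\bibitem[HL1]{HL1} G. Henkin, J. Leiterer, \emph{Theory of functions on complex
manifolds}, Birkh\"auser, 1984.

\bibitem[HL2]{HL2} G. Henkin, J. Leiterer, \emph{The Oka--Grauert principle without
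induction over the base dimension}, Math. Ann. 311 (1998), 71--93.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for
the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem[Se]{Se} A. Sebbar, \emph{Principe d'Oka--Grauert dans $A^\infty$}, Math. Z.
201 (1989), 561--581.

\bibitem[Te1]{Te1} A. Teleman, \emph{Holomorphic bundles on complex manifolds with
boundary}, arXiv:2203.10818.

\bibitem[Te2]{Te2} A. Teleman, \emph{An extension theorem for bundles with respect to
strictly pseudoconvex extensions}, arXiv:2608.26404.

\bibitem[We]{We} S. M. Webster, \emph{A new proof of the Newlander--Nirenberg
theorem}, Math. Z. 201 (1989), 303--316.

\bibitem[Ya]{Ya} L. Yao, \emph{Sobolev and H\"older estimates for homotopy operators
of the $\bar\partial$-equation on convex domains of finite multitype}, J. Math.
Anal. Appl. 538 (2024), 128238.

\end{thebibliography}

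\end{document}
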